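# THE OPTIMAL EXPONENT IN THE RANK ONE CASE OF DWORK'S CONJECTURE FOR F-CRYSTALS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Wan [17] proved that the unit root L-functions of an overconvergent $\sigma$-module with one unit root form a strong family of meromorphic functions. For a module of rank $r$ on $\mathbf A^n$, he bounded the Newton polygons of the numerator and the denominator from below by
$$c_1x^{1+\frac1{n+r-1}}-c_2x .$$
The modules in Dwork's original conjecture [5] also carry an integrable connection, which that proof does not use. At the end of [17], Wan asks whether the connection improves the bound, and suggests that $n+r-1$ might in some cases be lowered to $n$. We answer this question. In the presence of a connection, $n+r-1$ can be replaced by $r-1$ over every base, and $r-1$ is optimal.

Let $K$ be a finite extension of $\mathbf Q_p$ with ring of integers $R$, uniformizer $\pi$ and residue field $\mathbf F_q$. Put $\operatorname{ord}\pi=1$. Let $X$ be a separated scheme of finite type over $\mathbf F_q$, and let $\phi,\psi$ be overconvergent F-isocrystals on $X$ with coefficients in $K$. We assume throughout that, at each closed point $x$, one Frobenius eigenvalue $\lambda_x$ of $\phi$ is a unit and the others have positive valuation. We also assume that the eigenvalues of $\psi$ are integral, which can be arranged by rescaling $T$. For $k\in\mathcal K=\mathbf Z/(q-1)\times\mathbf Z_p$, and in particular for integers $k$, put
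$$L(k,T)=L(\psi\otimes\phi_{\rm unit}^{\otimes k},T)=\prod_{x}\det\bigl(1-\lambda_x^k\psi_xT^{\deg x}\bigr)^{-1}\in 1+TR[[T]],$$
where $\psi_x$ is the linearized Frobenius at $x$. Our main result is the following.

**Theorem 1.1.** *Let $\phi$ have rank $r\ge2$. Then*
$$L(k,T)=\frac{f_1(k,T)}{f_2(k,T)},\qquad f_i(k,T)\in1+TR[[T]],$$
*where each $f_i$ is a uniformly continuous family of uniformly entire functions for $k\in\mathcal K$. Their Newton polygons lie above the graph of*
$$Q(x)=c_1x^{1+\frac1{r-1}}-c_2x,$$
*with positive constants $c_1,c_2$ independent of $k$.*

Let $\mathcal N(k,s)$ be the number of reciprocal zeros and poles of $L(k,T)$ of slope at most $s$, counted with multiplicity. Let $d_s(k)$ be the number of zeros minus the number of poles of slope $s$. The next result lowers by $n$ the exponents in Theorems 1.3 and 1.4 of [17].

**Theorem 1.2.** *Let $\phi$ have rank $r\geq 1$. There is a constant $c$ such that, for all $k\in\mathcal K$ and $s\ge0$,*
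$$\mathcal N(k,s)\le c(s+1)^{r-1}.$$
*If $k_1\equiv k_2 \pmod{(q-1)p^m}$ with $m\ge c(s+1)^r$, then $d_t(k_1)=d_t(k_2)$ for $0\le t\le s$.*

The function $L(k,T)$ is an alternating product of Fredholm determinants, so further cancellation is conceivable. We show that in general it does not lower the exponent, even on the affine line.

**Theorem 1.3.** *Let $n\ge1$ and $r\ge2$. For infinitely many primes $p$ there are overconvergent F-crystals $\phi,\psi$ on $\mathbf A^n/\mathbf F_p$ with the following properties. The crystal $\phi$ is ordinary of rank $r$ with one unit root, and $\psi$ has rank one. For every integer $k$ prime to $p$,*
$$\liminf_{s\to\infty}\ \mathcal N(k,s)/s^{r-1}>0 .$$

Thus the bound suggested in [17] always holds when $r\le n+1$, and it fails in general for each pair $(n,r)$ with $r>n+1$. For $k=1$ one can absorb $\psi$ into $\phi$, so it already fails for an untwisted unit root L-function. We claim no improvement for $\sigma$-modules without a connection.

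The closest earlier work concerns particular families. The elliptic family was treated by Coleman [3] and Wan [16]. Haessig [8] used the connection on the infinite symmetric power of the Kloosterman crystal to estimate the L-function of that power. Wei and Yang [18] extended this to hyper-Kloosterman crystals on $\mathbf G_m$, where their Hodge bound has the order of growth in Theorem 1.1. These arguments compute the cohomology explicitly. In another direction, Grosse-Klönne [7], following Coleman, proved meromorphy over weight space. For $r=1$, Theorem 1.2 recovers the known rationality of the L-function of an overconvergent F-isocrystal [6, 11].

The paper is arranged as follows. Section 2 shows that taking the kernel or the separated cokernel of one covariant derivative lowers the order of growth of a Dwork operator by one. The argument uses lengths of finite modules and needs no description of the cohomology. It is modelled on Bernstein's dimension count for the Weyl algebra [2]. Section 3 applies it to Wan's limiting module, and Section 4 deduces Theorems 1.1 and 1.2. Section 5 constructs the crystals of Theorem 1.3. Section 6 computes the relevant Frobenius eigenvalues to first order, and Section 7 shows that a positive proportion of them survives.

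## 2. Dwork operators with a connection

Norms in this section take their values in $|K|$. We use the Fredholm and Riesz theory of Serre [14].

**Definition 2.1.** An *$(n,d)$-system* consists of a $K$-Banach space $V$ with unit ball $V^\circ$, an $R$-submodule $\Lambda\subset V^\circ$, and continuous operators $\Theta$, $D_i$, $x_i^{\pm1}$ ($1\le i\le n$). We require, for some integer $c\ge0$ and some $C>0$:

1. $D_iD_j=D_jD_i$, $\ D_ix_j=x_j(D_i+\delta_{ij})$, and $\Theta D_i=qD_i\Theta$.
2. The operators $\pi^cD_i$ and $\pi^cx_i^{\pm1}$ preserve $V^\circ$ and $\Lambda$, and $\pi^c\Theta V^\circ\subset\Lambda$.
3. For every integer $t\ge1$, the length $\ell(t)$ of $\Lambda_t=\Lambda/(\Lambda\cap\pi^tV^\circ)$ is at most $Ct^{d+1}$.

Conditions 2 and 3 make $\Theta$ completely continuous. Implied constants in this section depend only on $K,n,d,c,C$.

**Lemma 2.2.** *The series $\det(1-T\Theta)$ has $O((s+1)^d)$ reciprocal zeros of slope at most $s$, for $s\geq0$.*

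*Proof.* Take an $m\times m$ principal submatrix of $\pi^c\Theta$ in an orthonormal basis. Its image in $(R/\pi^t)^m$ is a subquotient of $\Lambda_t$, so its determinant has order at least $mt-\ell(t)$. The coefficient $a_m$ of $T^m$ in $\det(1-T\Theta)$ therefore satisfies
$$\operatorname{ord}a_m\ge m(t-c)-\ell(t).$$
If $m$ is the number of zeros of slope at most $s$, then $\operatorname{ord}a_m\le ms$. Taking $t=2(\lceil s\rceil+c+1)$ gives $m\le2Ct^d$. $\square$

**Lemma 2.3.** *Let $M$ be an $R$-module of finite length with $g$ generators, and let $P$ be an endomorphism of $M$. For every integer $t\geq1$,*
$$\sum_{a=0}^{t-1}\operatorname{length}\operatorname{coker}(P-\pi^ca)\le\operatorname{length}M+gt(c+\operatorname{ord}p).$$

*Proof.* Lift $P$ to $R^g$ and make the lift triangular over a finite extension $R'$. Normalize lengths so that they are unchanged by this extension. Then $M\otimes R'$ has a $P$-stable filtration with $g$ cyclic quotients. The length of a cokernel is subadditive, so it suffices to treat a cyclic module of length $l$ on which $P$ is a scalar $\lambda$.

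The sum is then $\sum_a\min(l,\operatorname{ord}(\lambda-\pi^ca))$. Choose $a_0$ with $\operatorname{ord}(\lambda-\pi^ca_0)$ maximal. For $a\ne a_0$ we have $\operatorname{ord}(\lambda-\pi^ca)\le c+\operatorname{ord}(a-a_0)$. The sum is at most
$$l+ct+\operatorname{ord}\bigl(a_0!\,(t-1-a_0)!\bigr)\le l+t(c+\operatorname{ord}p).\qquad\square$$

For a closed subspace of $V$, we intersect $V^\circ$ and $\Lambda$ with the subspace. For a separated quotient, we take their images.

**Theorem 2.4.** *Let $V$ be an $(n,d)$-system with $n,d\ge1$. Then $\ker D_n$ and $V/\overline{D_nV}$ are $(n-1,d-1)$-systems, with constants depending only on $K,d,c,C$.*

*Proof.* Conditions 1 and 2 are inherited, so only the length estimate is at issue. Write $D=D_n$ and $x=x_n$.

The minimal number $g(t)$ of generators of $\Lambda_t$ is the dimension of its $\pi$-torsion, which is $\ell(t)-\ell(t-1)$. It is nondecreasing, because $\Lambda_t$ is a quotient of $\Lambda_{t+1}$. Hence $g(t)\le\ell(2t)/t=O(t^d)$.

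For integers $a\ge0$, let $W_a$ be $\ker(D-a)$ in the first case and $V/\overline{(D-a)V}$ in the second. Let $\ell_a$ be its length function. The finite module measured by $\ell_a(t)$ is a submodule of the kernel, or a quotient of the cokernel, of $\pi^c(D-a)$ on $\Lambda_t$. This kernel and cokernel have the same length, so
$$\ell_a(t)\le\operatorname{length}\operatorname{coker}\bigl(\pi^cD-\pi^ca\mid\Lambda_t\bigr).\tag{2.1}$$

Since $(D-a)x^a=x^aD$, the operator $x^a$ induces an isomorphism $W_0\to W_a$. The map $\pi^{ca}x^a$ respects the submodules induced by $\Lambda$. Moreover, if $\pi^{ca}x^av\in\pi^{t+2ca}W_a^\circ$, then $v\in\pi^tW_0^\circ$. It follows that
$$\ell_0(t)\le\ell_a(t+2ca).\tag{2.2}$$

Put $t'=(2c+1)t$ and sum over $0\le a<t$. By (2.1), (2.2) and Lemma 2.3,
$$t\,\ell_0(t)\le\sum_{a<t}\ell_a(t')\le\ell(t')+g(t')\,t\,(c+\operatorname{ord}p)=O(t^{d+1}).\qquad\square$$

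For a power series $f$ with constant term $1$, write $f^\Delta(T)=f(T)/f(qT)$.

**Corollary 2.5.** *For an $(n,d)$-system with $d\ge n$, the function $\det(1-T\Theta)^{\Delta^n}$ has $O((s+1)^{d-n})$ reciprocal zeros and poles of slope at most $s$.*

*Proof.* The map $D_n:V/\ker D_n\to\overline{D_nV}$ is injective with dense image, and it carries $q\Theta$ to $\Theta$. It respects the Riesz decomposition at every nonzero eigenvalue. On the finite dimensional summands it is therefore bijective, so the two Fredholm determinants agree. Hence
$$\det(1-T\Theta\mid V)^\Delta=\frac{\det(1-T\Theta\mid V/\overline{D_nV})}{\det(1-qT\Theta\mid\ker D_n)}.$$
Apply this formula and Theorem 2.4 $n$ times. We obtain $2^n$ determinants attached to $(0,d-n)$-systems, and Lemma 2.2 applies to each. $\square$

## 3. The limiting module and its connection

Let $A=R[x_1,\dots,x_n]^\dagger$, with $\sigma(x_i)=x_i^q$ and $\partial_i=x_i\,\partial/\partial x_i$. Suppose that $U\to\mathbf A^n$ is finite étale. A weakly complete lifting $A'$ of $U$ is then finite étale over $A$ [13]. It is free by the Quillen–Suslin theorem and Nakayama's lemma. Both $\sigma$ and the $\partial_i$ extend uniquely to $A'$.

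We may replace $K$ by a finite totally ramified extension, since this only rescales slopes.

**Lemma 3.1.** *Let $X$ be integral of dimension $n\ge1$. After such an extension of $K$, there is a nonempty open $U\subset X$, finite étale over $\mathbf A^n$, such that $\phi$ and $\psi$ are free over $A'\otimes K$ and $\phi$ has a basis $e_0,\dots,e_{r-1}$ with*
$$\phi(e_b)=\sum_aB_{ab}e_a,\qquad B_{00}\in A'^\times,\qquad B_{ab}\in\pi A'\ \text{ for }(a,b)\ne(0,0).\tag{3.1}$$

*Proof.* Start with a smooth affine open set with étale coordinates, on which the Newton polygon is constant. Choose a lifting and a Frobenius lifting $\sigma_0$ over $W(\mathbf F_q)$. Work first over the completed fraction field of the lifting.

By the slope filtration ([9], [12, Corollary 4.2]), $\phi$ has a unit root line whose quotient has positive slopes. After a ramified extension these slopes are at least $1$, so the quotient has a lattice stable under $\pi^{-1}\phi$. Lift a basis of this lattice and multiply it by a large power of $\pi$. Together with a generator of the line, it satisfies (3.1).

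Condition (3.1) is stable under a small change of basis. The overconvergent functions on varying open sets are dense in the completed field. So (3.1) holds for an overconvergent basis on a smaller open set, on which we may take $\psi$ to be free.

Replacing the basis $e$ by $\phi(e)$ replaces $B$ by $\sigma_0(B)$ and the connection form by its pullback. Pullback of $1$-forms by $\sigma_0$ is divisible by $p$. After finitely many such steps the connection is integral, and (3.1) still holds.

Shrink once more so that $U$ is finite étale over $\mathbf A^n$ [10, Theorem 2]. Lift this map over $W(\mathbf F_q)$. Then $\sigma\equiv\sigma_0\pmod p$. Since $p^j/j!\in p\mathbf Z_p$ for $j\ge1$, Taylor's formula shows that the passage from $\sigma_0$ to $\sigma$ does not change $B$ modulo $p$. $\square$

We now recall the limiting module of [17, §7], keeping track of the connection. Put $u=B_{00}$, $1+\xi=u^q/\sigma(u)$ and $Z_b=e_b/e_0$ for $b\geq1$. Define
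$$l_0=u^{-1}\sum_{a\ge1}B_{a0}Z_a,\qquad l_b=u^{-1}\Bigl(B_{0b}+\sum_{a\ge1}B_{ab}Z_a\Bigr)\quad(b\ge1).$$
The element $\xi$ and the coefficients of all the $l_b$ lie in $\pi A'$. Write $k=k_0+(q-1)k'$ with $0\le k_0<q-1$ and $k'\in\mathbf Z_p$. Define a $\sigma$-linear map by
$$\phi_k(Z^\nu)=u^{k_0}(1+\xi)^{k'}(1+l_0)^{k-|\nu|}\prod_{b\ge1}l_b^{\nu_b}\in\pi^{|\nu|}A'[[Z]],\qquad \nu\in\mathbf Z_{\ge0}^{r-1}.\tag{3.2}$$

For integers $k$, this is the action of $\phi$ on the expressions $u^{-k'}e_0^kZ^\nu$. The covariant derivatives $\nabla_i$ along $\partial_i$ act on the same expressions by the Leibniz rule. They change $|\nu|$ by at most one, and their matrix entries are $\mathbf Z_p$-linear combinations of finitely many fixed elements of $A'\otimes K$. They commute with one another and satisfy $\nabla_i\phi_k=q\phi_k\nabla_i$, as one checks on $A'$ and on the $e_b$. By continuity, all this holds for $k\in\mathcal K$.

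Let $U^*$ be the inverse image of $\mathbf G_m^n$. On $U^*$ we have Wan's formula [17, Theorem 1.9]:
$$L(k,T)=\prod_{i=1}^rL(\phi_{k-i}\otimes\wedge^i\phi\otimes\psi,T)^{(-1)^{i-1}i}.\tag{3.3}$$
It can be checked at each point. By (3.1) and Hensel's lemma, a matrix congruent to $1$ conjugates the linearized Frobenius to block form $\lambda\oplus\beta$. The trace on the limiting module is therefore $\lambda^k/\det(1-\beta/\lambda)$. Differentiating $\det(1-z(\lambda\oplus\beta)/\lambda)$ at $z=1$ gives
$$\sum_i(-1)^{i-1}i\,\lambda^{-i}\operatorname{Tr}\wedge^i(\lambda\oplus\beta)=\det(1-\beta/\lambda),$$
and (3.3) follows.

**Proposition 3.2.** *Each L-function on the right of (3.3) equals $\bigl(\det(1-T\Theta)^{\Delta^n}\bigr)^{\pm1}$ for an $(n,n+r-1)$-system whose constants are independent of $k$. On every sufficiently small coset $k'=k_1+p^m\kappa$, this determinant is an entire series over $K\langle\kappa\rangle$.*

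*Proof.* Choose a basis of $A'$ over $A$ and regard the module as a module over $A$. This direct image has the same L-function. Its basis is indexed by a set $J$, with a degree function $w(j)=|\nu|$ such that $\#\{j:w(j)\le t\}=O((t+1)^{r-1})$. Let $\mathcal B$ and $\mathcal G_i$ be the matrices of Frobenius and of $\nabla_i$. Then
$$\partial_i\mathcal B+\mathcal G_i\mathcal B=q\,\mathcal B\,\sigma(\mathcal G_i),\qquad \partial_i\mathcal G_j-\partial_j\mathcal G_i+[\mathcal G_i,\mathcal G_j]=0.\tag{3.4}$$

Let $\mathcal L(b)$ be the ring of Laurent series $\sum_{\mu\in\mathbf Z^n}a_\mu x^\mu$ with $\operatorname{ord}a_\mu\ge b|\mu|$, where $|\mu|=\sum|\mu_i|$. After a further ramified extension, multiplication by $\xi$ and by the coefficients of the $l_b$ is given by matrices over $\pi\mathcal L(q)$. The finitely many other matrices involved can be taken over $\mathcal L(q)\otimes K$. Thus, for a constant $c$ independent of $k$,
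$$\mathcal B_{jl}\in\pi^{w(l)-c}\mathcal L(q),\qquad(\mathcal G_i)_{jl}\in\pi^{-c}\mathcal L(q),\qquad(\mathcal G_i)_{jl}=0\ \text{ if }|w(j)-w(l)|>1.\tag{3.5}$$

Let $V$ be the space of row vectors $\sum a_{\mu,j}x^\mu\epsilon_j$ with orthonormal basis $\pi^{|\mu|}x^\mu\epsilon_j$. Define $\Lambda$ by $\operatorname{ord}a_{\mu,j}\ge q|\mu|+w(j)$. Let $x_i$ act by multiplication, and put
$$\Theta v=\Psi(v\mathcal B),\qquad D_iv=\partial_iv-v\mathcal G_i,\qquad \Psi\Bigl(\sum a_\mu x^\mu\Bigr)=\sum a_{q\mu}x^\mu.$$
Condition 1 of Definition 2.1 follows from (3.4). Condition 2 follows from (3.5) and the inclusion $\Psi\mathcal L(1)\subset\mathcal L(q)$. For condition 3,
$$\ell(t)=\sum_{\mu,j}\max\bigl(0,\ t-(q-1)|\mu|-w(j)\bigr)=O(t^{n+r}).$$

Summing diagonal entries gives the Dwork trace formula
$$(q^m-1)^n\operatorname{Tr}\Theta^m=\sum_{x_i^{q^m-1}=1}\operatorname{Tr}\bigl(\mathcal B(x)\mathcal B(x^q)\cdots\mathcal B(x^{q^{m-1}})\bigr).$$
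All sums converge by (3.5). This proves the first assertion.

For the second, take $m$ large. For a matrix $Y$ divisible by $\pi$, the series $(1+Y)^{p^m\kappa}=\exp(\kappa p^m\log(1+Y))$ is then integral and convergent in $\kappa$. Hence (3.5) holds with coefficients in $R\langle\kappa\rangle$, and $\Theta$ is completely continuous over $K\langle\kappa\rangle$. $\square$

## 4. Distribution of zeros and poles

*Proof of Theorem 1.2.* L-functions are multiplicative over stratifications. By noetherian induction, $X$ is a finite disjoint union of closed points and sets $U^*$ as above. A closed point contributes a polynomial of fixed degree. For $U^*$, formula (3.3), Proposition 3.2 and Corollary 2.5 give $O((s+1)^{r-1})$ zeros and poles, uniformly in $k$. This proves the first assertion.

For the second we compare Newton polygons, as in [16]. Write $L(k_i,T)=P_i/Q_i$ with coprime entire series of constant term $1$. Their slopes are nonnegative, so they lie in $R[[T]]$. The Euler product gives $P_1Q_2\equiv P_2Q_1\pmod{\pi^m}$. Each side has at most $J=O((s+1)^{r-1})$ zeros of slope at most $s$.

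Let $\sum a_jT^j$ be either side, and let $0\le t\le s$. The minimum of $\operatorname{ord}a_j-jt$ is at most $0$ and is attained only for $j\le J$. At such an index, $\operatorname{ord}a_j\le Js$. If $m>Js$, the two sides therefore have the same minimizing indices, and hence the same number of zeros of slope $t$. $\square$

*Proof of Theorem 1.1.* Cover $\mathcal K$ by finitely many disjoint small cosets. On each, $L=F_1/F_2$ with entire series $F_i\in1+TK\langle\kappa\rangle[[T]]$. We remove their common factor.

For an integer $s\geq0$, the Tate algebra $K\langle\kappa,\pi^sT\rangle$ is factorial. Let $G_s$ be the greatest common divisor of $F_1,F_2$ in it, normalized by $G_s(\kappa,0)=1$. Two elements are coprime exactly when they have finitely many common zeros. Hence $G_{s+1}/G_s$ is a unit of this algebra. It has the form $1+\sum_{j\geq1} b_j(\kappa)(\pi^sT)^j$ with $\|b_j\|<1$. It follows that the quotients $F_i/G_s$ converge on every disc to entire series $f_i$, with finitely many common zeros over each disc.

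Outside a countable set of $\kappa\in\mathbf Z_p$, the $f_i$ are the reduced numerator and denominator of $L(k,T)$. They then have coefficients in the original ring $R$. By Theorem 1.2, their $j$-th slope is at least $(j/c)^{1/(r-1)}-1$. Summing over $j$ gives the bound $Q(x)$. These conditions on the coefficients are closed, so they hold for all $\kappa\in\mathbf Z_p$. The coefficients are continuous on a compact set and tend uniformly to zero, so the families are uniformly continuous. $\square$

## 5. Construction of the examples

The rest of the paper proves Theorem 1.3. Pullback along $\mathbf A^n\to\mathbf A^1$ replaces $T$ by $p^{n-1}T$, so we may work on $\mathbf A^1$, with coordinate $t$.

Fix $r\ge2$ and put $d=\max(r,3)$. For a large integer $N$, give $t^ey^j$ the *weight* $e/N+j/d$ and the *defect* $1-e/N-j/d$. For $\varepsilon\in\{1,2\}$ and $1\le j\le d-2$, choose an integer $e=e(\varepsilon,j)$ and form the *triple*
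$$t^\varepsilon y,\qquad a_\varepsilon t^ey^j,\qquad t^{N-\varepsilon-e}y^{d-1-j}.\tag{5.1}$$
Here $a_1,a_2$ are the Teichmüller liftings of $2,-1\in\mathbf F_p$. A triple has total weight $2$ and total defect $1$. Let $\mathcal M$ be the set of all terms occurring in the triples, and put
$$f(t,y)=y^d+\sum_{\mu\in\mathcal M}\mu .$$

**Lemma 5.1.** *One can choose $N$ prime to $d$, and $5\le e(\varepsilon,j)\le N-7$, so that all defects are positive, the second and third terms of the triples are pairwise distinct monomials, and the triples are the only multisets in $\mathcal M$ of total defect $1$.*

*Proof.* Choose real numbers $\eta_{\varepsilon,j}\in(0,1/d)$ which, together with $1$, are linearly independent over $\mathbf Q$. Let $e$ be an integer nearest to $N(1-j/d-\eta_{\varepsilon,j})$. As $N\to\infty$, the defects in (5.1) tend to $1-1/d$, $\eta_{\varepsilon,j}$ and $1/d-\eta_{\varepsilon,j}$.

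Multisets of total defect $1$ thus have bounded size. For large $N$, linear independence forces the second and third terms of each triple to occur equally often. Such a pair has defect $1/d+\varepsilon/N$. In the limit, the only possibilities are $d$ pairs, or one pair together with one term $t^{\varepsilon'}y$. The first has defect greater than $1$. The second has defect $1$ only if $\varepsilon'=\varepsilon$. $\square$

Fix these data, and let $\delta_0$ be the smallest defect. Let $p\equiv1\pmod{dN}$ be a sufficiently large prime, with $p\delta_0>6$ in particular. If $r=2$, put $\gamma=0$. If $r\ge3$, put $\gamma=dm_0/(p-1)$ for an integer $0<m_0<(p-1)/d$. In both cases the set
$$\Sigma=(\gamma+\mathbf Z)\cap(0,d)$$
has $r$ elements, and $m(a)=(p-1)a/d$ is an integer for $a\in\Sigma$.

**Lemma 5.2.** *For $r\ge3$ one can choose $m_0$ so that $\gamma\not\equiv0,1,\frac12\pmod p$ and*
$$m(a'+j)!\,m(a)!\not\equiv m(a')!\,m(a+j)!\pmod p$$
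*whenever $j\ge1$, $a\ne a'$ and $a,a',a+j,a'+j\in\Sigma$.*

*Proof.* Write $a=\gamma+i$ and $a'=\gamma+i'$. There are at most $d^3$ choices of $(i,i',j)$. For each, let $\varrho(m_0)\in\mathbf F_p^\times$ be the ratio of the two sides. For bounded $l\ge1$, the quotient $\varrho(m+l)/\varrho(m)$ is a rational function of $m$ of degree at most $2l$. Its expansion at infinity is
$$1+l\,j\,(i-i')\,d^{-2}m^{-2}+\cdots,$$
so it takes the value $1$ at most $2l$ times.

For large $p$ we can therefore find $d^3+4$ consecutive admissible values of $m_0$ on which every $\varrho$ is injective. Each $\varrho$ excludes at most one of them, and the condition on $\gamma$ excludes at most three. $\square$

We now use Dwork's theory of exponential sums [4, 1], with estimates that are uniform in the number of variables. Let $\varpi^{p-1}=-p$ and $K=\mathbf Q_p(\varpi^{1/(p-1)})$. Normalize $v(\varpi)=1$. The series $\theta(z)=\exp\varpi(z-z^p)=\sum\theta_iz^i$ satisfies
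$$\theta_i=\varpi^i/i!\quad(i<p),\qquad v(\theta_i)\ge i(1-1/p)^2 .$$

Let $k$ be a positive integer, and put
$$z=(z_0,\dots,z_k)=(t,y_1,\dots,y_k),\qquad (d_0,\dots,d_k)=(N,d,\dots,d),$$
$$F=t^N+\sum_{i=1}^kf(t,y_i)=\sum_{i=0}^kz_i^{d_i}+G .$$
We use monomials $z^\nu$ with $\nu_0\in\mathbf Z$ and $\nu_i\in\gamma+\mathbf Z$ for $i\ge1$. Their weight is $w(\nu)=\sum\nu_i/d_i$. Define two Gauss valuations by
$$v(z^\nu)=-w(\nu),\qquad v'(z^\nu)=-p\,w(\nu)+4\sum_i\bigl(\lceil\nu_i/d_i\rceil-1\bigr).$$
Let $\mathcal V\supset\mathcal V'$ be the corresponding completions of the span of the monomials with all $\nu_i>0$. Let $H$ be spanned by those with $0<\nu_i<d_i$ for all $i$. For operators, the sign $\equiv$ will mean that the difference has valuation greater than $1$ with respect to $v$.

Put $\Psi z^\nu=z^{\nu/p}$ if this is again one of our monomials, and $\Psi z^\nu=0$ otherwise. Define
$$U_0=\Psi\circ\prod_i\theta(z_i^{d_i}),\qquad E=\exp\varpi\bigl(G(z)-G(z^p)\bigr),\qquad D_i=z_i\frac{\partial}{\partial z_i}+\varpi z_i\frac{\partial F}{\partial z_i}.$$
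In the source of $D_i$ we also allow $\nu_i=0$. The operator $U=U_0E$ satisfies $UD_i=pD_iU$.

Finally, define a diagonal operator $\Gamma$ on $H$ and a map $\rho:\mathcal V\to H$, one variable at a time. For $0<a<d_i$ and $m=(p-1)a/d_i$, put
$$\Gamma z_i^a=\frac{\varpi^m}{m!}z_i^a,\qquad\rho(z_i^{a+d_il})=\varpi^{-l}m(m-1)\cdots(m-l+1)\,z_i^a.\tag{5.2}$$
Put $\rho(z_i^{d_il})=0$ for $l\geq1$. The map $\rho$ is integral for $v$.

**Lemma 5.3.** *We have $\mathcal V'=H\oplus\sum_i\operatorname{im}D_i$. The operator induced by $U$ on $H$ is $\Phi=\Gamma C$, where $C\equiv\rho E$. Moreover, $E$ is congruent to the sum of those terms in the formal expansion of $\exp(\varpi G)$ which have total defect at most $1$.*

*Proof.* Multiplication by $z_i^{d_i}$ lowers $v'$ by exactly $p-4$. A term of $G$ lowers it by at most $p(1-\delta_0)$. Thus $D_i$ equals $d_i\varpi z_i^{d_i}$ up to an error of relative valuation at least $p\delta_0-4>1$.

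The Koszul complex of the $z_i^{d_i}$ is a resolution of $H$. By successive approximation the same is true for the $D_i$. The resulting projection onto $H$ differs from the coordinate projection $\operatorname{pr}$ by an operator of $v'$-valuation greater than $1$.

Next, $U_0:(\mathcal V,v)\to(\mathcal V',v')$ is integral. It suffices to check this in one variable, say of degree $d$. For $0<a\le d$, the coefficient of $z^{a+dl}$ in $U_0z^\nu$ is $\theta_i$, where $i+\nu/d=p(a/d+l)$. We need
$$v(\theta_i)+\nu/d\ge pa/d+(p-4)l.$$
If $l=0$, then $i<p$ and equality holds. If $l\ge1$, the left side is at least $(p-2)(a/d+l)$, which suffices.

A term $\theta_i\mu^i$ has valuation $i$ times the defect of $\mu$ if $i<p$, and at least $p\delta_0-2$ if $i\geq p$. This proves that $E$ is integral and gives the assertion about $E$. Finally, $\operatorname{pr}U_0=\Gamma\rho$, and $\Gamma:(H,v)\to(H,v')$ is an isometry. Hence $C\equiv\rho E$. $\square$

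All these constructions commute with permutations of the $y_i$. Let $H_m\subset H$ be the subspace on which $S_{k-m}\times S_m$ acts by $1\otimes\operatorname{sgn}$. Put $g_a=\theta_{m(a)}$ and $g=g_{\min\Sigma}$.

**Lemma 5.4.** *There are overconvergent F-crystals $\phi,\psi$ on $\mathbf A^1$, independent of $k$, such that $\psi$ has rank one, $\phi$ is ordinary with $p$-adic slopes $0,\frac1d,\dots,\frac{r-1}d$, and*
$$L(\psi\otimes\operatorname{Sym}^{k-m}\phi\otimes\wedge^m\phi,T)=\det(1-Tg^{-k}\Phi\mid H_m).\tag{5.3}$$

*Proof.* Let $\mathcal O$ be the $v'$-completion of $K[t]$. It is the ring of functions on the disc $v(t)\ge-(p-4)/N$. Apply the preceding argument to one variable $y$, over $\mathcal O$. The cokernel $M$ of $D_y$ is free, with basis $\varpi^{a/d}y^a$ for $a\in\Sigma$. It carries the integral connection $\partial/\partial t+\varpi\,\partial f/\partial t$.

The operator $\Psi_y\circ\exp\varpi(f(t,y)-f(t^p,y^p))$ induces a horizontal map $M\to\sigma^*M$, where $\sigma(t)=t^p$. Its matrix $B(t)$ converges for $v(t)\ge-(p-4)/(pN)$. On the unit disc, the same estimates give $B(t)=\operatorname{diag}(g_a)C(t)$, with $C(t)$ congruent to $1$ modulo the maximal ideal.

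Let $\phi$ be the dual module, with Frobenius matrix $g^{-1}\,{}^tB(t)$. It is ordinary with the stated slopes. Let $\psi$ be the Dwork crystal with Frobenius $\theta(t^N)$.

The quotient of $\mathcal V'$ by $D_1,\dots,D_k$ is $tM^{\otimes k}$. On it, $U$ acts as $\Psi_t\circ\theta(t^N)B(t)^{\otimes k}$. Let $M_m\subset M^{\otimes k}$ be the part of type $1\otimes\operatorname{sgn}$. The Dwork trace formula on $\mathbf G_m$, together with the fibre at $0$, expresses the left side of (5.3) as
$$\det(1-Tg^{-k}U\mid tM_m)\big/\det(1-pTg^{-k}U\mid M_m).$$
The map $D_0:M_m\to tM_m$ is injective with cokernel $H_m$, and (5.3) follows. $\square$

## 6. Frobenius eigenvalues to first order

Fix a weight $w$ of a monomial $t^2y_1^{\nu_1}\cdots y_k^{\nu_k}$ in $H$. Since $N$ is prime to $d$, every monomial in the weight space $H^w$ has degree $2$ in $t$. For $\zeta\in\mu_{p-1}$, let $H^{w,\zeta}$ be spanned by the monomials on which $\Gamma$ lies in $\zeta\varpi^{(p-1)w}(1+p\mathbf Z_p)$.

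Write $C$ in blocks according to weights $<w$, $=w$ and $>w$. As in degenerate perturbation theory, we consider the Schur complement
$$\mathcal S=C_{ww}-C_{w<}\,C_{<<}^{-1}\,C_{<w}.$$

For an operator $P$ on the span of the $y^a$, $a\in\Sigma$, write $\widehat P$ for the sum of its copies acting on $y_1,\dots,y_k$. Let $E_{ba}$ be the matrix unit sending $y^a$ to $y^b$. Write $x_+=\max(x,0)$, and for $a<b$ in $\Sigma$ put
$$c_{ab}=a-(a-1)_+-(b+1-d)_+,\qquad R_j=\sum_aE_{a+j,a},\qquad L_j=\sum_ac_{a,a+j}E_{a,a+j}.$$

**Proposition 6.1.** *We have $\mathcal S\equiv1+\frac{4\varpi}{dN}\mathcal H$, where*
$$\mathcal H=\widehat P+\sum_{j=1}^{d-2}\widehat R_j\widehat L_j$$
*and $P$ is diagonal with entries in $\mathbf Z_p$.*

*Proof.* Put $C'=C-1$. Then
$$\mathcal S=1+C'_{ww}-C'_{w<}C'_{<w}+C'_{w<}C'_{<<}C'_{<w}-\cdots .$$
By Lemma 5.3, each term is a chain of steps. A step multiplies by some terms of $\varpi G$ and then applies $\rho$. All intermediate weights must be less than $w$.

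Call each subtraction of $d_i$ from an exponent in (5.2) a *reduction*. It lowers the weight by $1$. Since the chain returns to weight $w$, its total defect is an integer, and its valuation is at least that defect. By Lemma 5.1, only the triples contribute. Each involves exactly one reduction in $t$ and one in a variable $y_i$. Modulo $p$, a reduction ending at exponent $a$ contributes the factor $-a/d_i$, times $\varpi^{-1}$.

Number the terms of a triple (5.1) as $1,2,3$, with degrees $j_1,j_2,j_3$ in $y$. One term has weight less than $1$ and causes no reduction in $t$. It leads to a lower weight exactly when it causes the reduction in $y$. Two terms have weight between $1$ and $2$, so they lead to a lower weight only if both reductions have occurred. This can happen only for the pair $\{2,3\}$. The exponent of $t$ then becomes $2-\varepsilon$, and the contribution is zero if $\varepsilon=2$.

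For $I\subset\{1,2,3\}$, consider multiplication by $\prod_{i\in I}(y_1^{j_i}+\dots+y_k^{j_i})$, followed by $\rho$. Its part without reduction is $\mathbf R_I=\prod_{i\in I}\widehat R_{j_i}$. Let $\mathbf W_I$ be its part with one reduction, with the factor of that reduction replaced by the final exponent $a$. The triple contributes $a_\varepsilon\varpi/(dN)$ times
$$2\bigl(\mathbf W_{123}-\mathbf R_{23}\mathbf W_1-\mathbf R_{13}\mathbf W_2-\mathbf R_{12}\mathbf W_3\bigr)-(2-\varepsilon)\,\mathbf R_1\bigl(\mathbf W_{23}-\mathbf R_2\mathbf W_3-\mathbf R_3\mathbf W_2\bigr).\tag{6.1}$$

In one variable, put $W_jy^b=(b+j-d)_+\,y^{b+j-d}$ for $j\leq d$. Write $j_I=\sum_{i\in I}j_i$, and define operators $K_I$ recursively by
$$W_{j_I}=\sum_{\emptyset\ne J\subset I}R_{j_I-j_J}K_J.$$
Distributing the factors among $y_1,\dots,y_k$ gives $\mathbf W_I=\sum_{\emptyset\ne J\subset I}\mathbf R_{I\setminus J}\widehat K_J$. Hence (6.1) equals
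$$2\widehat K_{123}+\varepsilon\,\widehat R_{j_1}\widehat K_{23}+2\widehat R_{j_2}\widehat K_{13}+2\widehat R_{j_3}\widehat K_{12}.$$

The operator $K_{123}$ is diagonal. Since $j_1=1$,
$$K_{13}=W_{d-j_2}-R_1W_{j_3}-R_{j_3}W_1=L_{j_2},$$
and likewise $K_{12}=L_{j_3}$. Modulo $p$ we have $a_1+a_2=1$ and $a_1+2a_2=0$. Summing over $\varepsilon$ removes the term containing $K_{23}$, and summing over $j$ gives the result. $\square$

**Lemma 6.2.** *Let $\bar\tau\in\overline{\mathbf F}_p$. The number of eigenvalues of $\Phi$ on $H_m$ of the form*
$$\zeta\varpi^{(p-1)w}\Bigl(1+\frac{4\varpi}{dN}\tau\Bigr),\qquad\tau\text{ a lifting of }\bar\tau,\tag{6.2}$$
*is the multiplicity of $\bar\tau$ as a root of the reduced characteristic polynomial of the diagonal block of $\mathcal H$ on $H_m\cap H^{w,\zeta}$.*

*Proof.* Let $Y$ be the expression (6.2), with $\tau$ a variable in the closed unit disc. Write $Y-\Gamma C$ in an orthonormal basis of $H_m$ adapted to the decomposition by weights and by $\zeta$. Multiply the rows of weight at most $w$ by $\Gamma^{-1}$, and the other rows by $Y^{-1}$.

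Distinct weights differ by at least $1/(dN)$, and $(p-1)/(dN)>1$. So the rows of lower weight are congruent to those of $-C$, and the rows of higher weight to those of the identity. Eliminating these two blocks contributes a factor with nonzero constant reduction. It leaves a matrix congruent to $Y\Gamma^{-1}-\mathcal S$.

In this matrix, the rows belonging to $\zeta$ are congruent to those of $\frac{4\varpi}{dN}(\tau-\mathcal H)$. The other rows reduce to nonzero constant multiples of rows of the identity. After we divide the former by $\varpi$, the determinant reduces to a nonzero multiple of the stated polynomial in $\tau$. Weierstrass preparation finishes the proof. $\square$

Number the elements of $\Sigma$ as $0,\dots,r-1$ in increasing order, and put $c_{ji}=c_{ij}$. For $r=2$ we have $c_{01}=1$. For $r\ge3$, with $\gamma'=1-\gamma$,
$$c_{0i}=\gamma,\qquad c_{i,r-1}=\gamma',\qquad c_{ij}=1,\qquad c_{0,r-1}=0\qquad(0<i,j<r-1,\ i\ne j).\tag{6.3}$$
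A monomial has *type* $\mathbf n=(n_0,\dots,n_{r-1})$ if the $i$-th exponent occurs $n_i$ times among $y_1,\dots,y_k$.

**Lemma 6.3.** *The diagonal blocks of $\mathcal H$ preserve types. If all $n_i\geq1$, their eigenvalues on the part of $H_m$ of type $\mathbf n$ are*
$$h(\mathbf n)-\sum_{i\in I}\alpha_i(\mathbf n),\qquad I\subset\{0,\dots,r-1\},\quad|I|=m .$$
*Here $h(\mathbf n)$ is $\sum_{i<j}c_{ij}n_in_j$ plus a fixed linear form over $\mathbf Z_p$, and $\alpha_0=0$. For $r=2$ we have $\alpha_1=k$. For $r\ge3$, the numbers $\alpha_1,\dots,\alpha_{r-1}$ are the roots of*
$$(Y-\alpha)^{r-3}\bigl(Y^2-\alpha Y+\gamma\gamma'kM\bigr),\qquad M=n_1+\dots+n_{r-2},\quad\alpha=\gamma n_0+M+\gamma'n_{r-1}.\tag{6.4}$$

*Proof.* By Lemma 5.2, a term $\widehat E_{a'+j,a'}\widehat E_{a,a+j}$ with $a\ne a'$ changes $\zeta$. For $r=2$ there is no such term. The diagonal blocks are therefore those of
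$$\widehat P+\sum_{i<j}c_{ij}\widehat E_{ji}\widehat E_{ij},$$
and this operator preserves types.

Identify $\operatorname{Sym}^{k-m}\otimes\wedge^m$ with polynomial $m$-forms in variables $Y_0,\dots,Y_{r-1}$. Then $\widehat E_{ij}$ is the Lie derivative along $Y_i\,\partial/\partial Y_j$. The part of type $\mathbf n$ is $Y^{\mathbf n}$ times the $m$-th exterior power of the span of the forms $\omega_i=dY_i/Y_i$. Let $\iota_i$ be the dual contractions. On this part,
$$\widehat E_{ji}\widehat E_{ij}=n_j+n_in_j-(\omega_i-\omega_j)\wedge(n_j\iota_i-n_i\iota_j).$$
Our operator is thus $h(\mathbf n)$ minus the derivation induced by the linear map
$$\omega_i\longmapsto\sum_{j\ne i}c_{ij}n_j(\omega_i-\omega_j).$$

For $r=2$, this map has eigenvalues $0$ and $k$. For $r\ge3$, it acts by $\alpha$ on the differences of $\omega_1,\dots,\omega_{r-2}$, by (6.3). Modulo these differences, its image lies in the span of $\omega_0-\omega_1$ and $\omega_{r-1}-\omega_1$. There its matrix is
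$$\begin{pmatrix}\gamma(M+n_0)&\gamma n_0\\ \gamma'n_{r-1}&\gamma'(M+n_{r-1})\end{pmatrix},$$
which has trace $\alpha$ and determinant $\gamma\gamma'kM$. $\square$

## 7. Counting the surviving zeros and poles

Now fix any integer $k$ prime to $p$. The formulas of Lemma 6.3 make sense for $\mathbf n\in\mathbf F_p^r$ with $\sum n_i=k$. For $\bar S\in\mathbf F_p$, define an element of the group ring of the additive group $\overline{\mathbf F}_p$ by
$$\Xi_{\bar S}=\sum_{\substack{\mathbf n\in\mathbf F_p^r\\ \sum n_i=k,\ \sum in_i=\bar S}}[h(\mathbf n)]\prod_{i=1}^{r-1}\bigl(1-[-\alpha_i(\mathbf n)]\bigr).$$

**Lemma 7.1.** *Some $\Xi_{\bar S}$ is nonzero.*

*Proof.* For $r=2$ the sum has the single term $[h]-[h-k]\ne0$. Let $r\ge3$, and suppose that every $\Xi_{\bar S}$ vanishes.

Fix a nonsquare $\eta\in\mathbf F_p$ and a nontrivial complex additive character $\chi$ of $\mathbf F_p$. Define a linear functional on the group ring by sending $[x\pm\frac12\sqrt\eta]$ to $\chi(x)$ for $x\in\mathbf F_p$, and all other basis elements to $0$. Let $\mathcal D=\alpha^2-4\gamma\gamma'kM$ be the discriminant in (6.4). The functional kills the term of $\mathbf n$ unless $\mathcal D=\eta$. In that case its value is
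$$-2\chi(h-\alpha/2)\,(1-\chi(-\alpha))^{r-3}.$$
Multiply by $\chi(\lambda\bar S)$ and sum over $\bar S$. For every $\lambda\in\mathbf F_p$ we obtain
$$\sum_{\mathbf n:\ \mathcal D=\eta}\chi\Bigl(h(\mathbf n)-\frac\alpha2+\lambda\sum in_i\Bigr)(1-\chi(-\alpha))^{r-3}=0.\tag{7.1}$$

Use as coordinates $M$, $b=n_0-n_{r-1}$, and the differences $m_i=n_i-M/(r-2)$ for $0<i<r-1$, which sum to zero. Then
$$\alpha=\frac{k+M}2+\Bigl(\gamma-\frac12\Bigr)b,\qquad\sum in_i=\frac{(r-1)(k-b)}2+\sum im_i .$$
By (6.3), $h$ is the sum of a function $h_1(M,b)$, the form $-\frac12\sum m_i^2$, and a linear form in the $m_i$. This quadratic form is nondegenerate on $\sum m_i=0$, since $p\nmid r-2$. The sum over the $m_i$ in (7.1) is therefore a nonzero Gauss sum depending only on $\lambda$. Divide by it and apply Fourier inversion in $\lambda$. For every $b$ we find
$$\sum_{M:\ \mathcal D=\eta}\chi(h_1-\alpha/2)\,(1-\chi(-\alpha))^{r-3}=0.\tag{7.2}$$

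For fixed $b$ we may use $\alpha$ as the variable in place of $M$. Completing the square gives
$$\mathcal D=(\alpha-4\gamma\gamma'k)^2+4\gamma\gamma'k\bigl(k-4\gamma\gamma'k+(2\gamma-1)b\bigr).$$
By Lemma 5.2, $\gamma\gamma'k(2\gamma-1)\ne0$ in $\mathbf F_p$. We can thus choose $b$ so that the second summand equals $\eta$. Then (7.2) has exactly one term, at $\alpha=4\gamma\gamma'k\ne0$. That term is nonzero, a contradiction. $\square$

*Proof of Theorem 1.3.* Take $\phi,\psi$ from Lemma 5.4. Choose $\bar S$ and $\bar\tau$ such that the coefficient $e$ of $[\bar\tau]$ in $\Xi_{\bar S}$ is nonzero. For a large integer $S$ in the class $\bar S$, let $e(S)$ be the number of reciprocal zeros minus the number of reciprocal poles of $L(k,T)$ of the form
$$\zeta\,\varpi^{(p-1)(2/N+S/d)}\Bigl(1+\frac{4\varpi}{dN}\tau\Bigr),\qquad\zeta\in\mu_{p-1},\quad\tau\text{ a lifting of }\bar\tau.$$
This set is a finite union of discs. By Theorem 1.1 and continuity of roots, $e(S)$ is unchanged if we replace $k$ by an integer $\tilde k$ close enough to it in $\mathcal K$. We take $\tilde k$ congruent to $k$ modulo $p$, with $\tilde k>S+d$.

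The decomposition formula of [15], in the twisted form given in [17, §7], states that
$$L(\psi\otimes\phi^{\tilde k},T)=\prod_{m=1}^rL(\psi\otimes\operatorname{Sym}^{\tilde k-m}\phi\otimes\wedge^m\phi,T)^{(-1)^{m-1}m}.\tag{7.3}$$
On the left, every eigenvalue of $\phi$ is raised to the power $\tilde k$. The nonunit eigenvalues contribute a factor with no zeros or poles of $p$-adic slope less than $\tilde k/d$. So $e(S)$ can be computed from (7.3), using (5.3) and Lemmas 6.2 and 6.3. The factor $g^{-\tilde k}$ is a power of $\varpi$ times a unit of $\mathbf Z_p$, so it does not affect $\bar\tau$.

The relevant types are those with $\sum in_i=S$, and they all have $n_0>0$. Since $\alpha_0=0$, a type with all $n_i\geq1$ contributes the coefficient of $[\bar\tau]$ in
$$\sum_{I\subset\{0,\dots,r-1\}}(-1)^{|I|-1}|I|\,\Bigl[h-\sum_{i\in I}\alpha_i\Bigr]=[h]\prod_{i=1}^{r-1}\bigl(1-[-\alpha_i]\bigr).$$
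This depends only on $\mathbf n$ modulo $p$. There are $O(S^{r-3})$ other types, and none if $r=2$. Each contributes a bounded amount.

The types correspond to the lattice points $(n_2,\dots,n_{r-1})$ in the simplex $n_i\geq0$, $\sum_{i\ge2}in_i\le S$. Each residue class modulo $p$ contains $c_0S^{r-2}+O(S^{r-3})$ of them, with the same constant $c_0>0$. Hence
$$e(S)=e\,c_0\,S^{r-2}+O(S^{r-3}).$$
For all large $S$ in the class $\bar S$, the function $L(k,T)$ therefore has at least $\frac12c_0S^{r-2}$ reciprocal zeros and poles of $p$-adic slope $2/N+S/d$. Summing over $S$ proves the theorem. $\square$
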